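# One-loop $\mu$ and three-loop $B\mu$ in gauge mediation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a mechanism for gauge mediation in which $\mu$ arises at one loop and $B\mu$ vanishes through two loops. It follows from an exact equation of motion, so it needs neither a logarithmic Kähler potential nor a small $F/M^2$. The remaining three-loop term is of the order already forced by gaugino loops. We realize the mechanism in a renormalizable model whose form is fixed by symmetries, which has no new CP phase at any order and contains a QCD axion.

## 1 Introduction

In gauge mediation [1], messengers of mass $M$ with supersymmetry-breaking splitting $F$ produce flavor-blind soft masses of order $\tilde m\sim g^2F/(16\pi^2M)$. The higgsino mass $\mu$ requires further interactions. These usually generate the scalar mixing $B\mu$ at the same loop order, so that [2]

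$$B\sim \frac FM\gg\tilde m . \tag{1}$$

The most predictive alternative to eq. (1) is $B=0$ at the messenger scale. Then $B$ is induced by the gaugino masses, it brings no independent phase, and $\tan\beta$ becomes a prediction [3]. This boundary condition is normally adopted with $\mu$ put in by hand, which leaves $\mu\sim\tilde m$ unexplained.

The known approaches fall into three groups. In the first, $\mu$ arises at one loop and $B\mu$ at two, through heavy singlets [2, 4, 5, 6], a light singlet [7], or an axion multiplet [8, 9]. Our starting point is the model of Giudice, Kim and Rattazzi [6], which has a generic superpotential and aligned phases. It relies on a Kähler potential that is logarithmic in a single threshold superfield $X$, so all power corrections to the logarithm must be as small as a loop factor. In the second group, $B$ can be negligible, but $\mu$ is set by a separate scale or a small parameter [10, 11]. A symmetry can also forbid $B\mu$ when the Higgs doublets couple directly to heavy fields, but a one-loop $\mu$ from supersymmetry breaking then generically comes with one-loop Higgs squared masses [12]. In the third group, a large $B\mu$ is suppressed by strong dynamics [13] or accommodated in an asymmetric Higgs potential [14].

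In this paper we obtain $\mu$ at one loop and $B\mu$ only at three loops, with no one-loop Higgs soft masses. The messenger mass matrices are restricted only by the usual messenger parity. To our knowledge, this is the first weakly coupled mechanism that derives $B=0$ together with $\mu\sim\tilde m$ without a coincidence of mass scales.

## 2 The mechanism

Take two singlets $N$ and $T$ with superpotential

$$W=N\left(\lambda H_uH_d+{\cal O}-mT\right)+\dots \tag{2}$$

Here ${\cal O}$ is a chiral operator made of other singlets or of messengers, and $m$ is a real mass parameter. We require that $T$ have a canonical kinetic term and appear nowhere else. The equation of motion of its scalar component is

$$\Box T^\dagger+mF_N=0 .$$

It is linear in the elementary fields, so it holds exactly in the quantum theory. In any translation-invariant vacuum it gives

$$\langle F_N\rangle=0 . \tag{3}$$

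The coupling $\lambda NH_uH_d$ contributes $\lambda\langle N\rangle$ to $\mu$ and $-\lambda\langle F_N\rangle$ to $B\mu$. The second contribution therefore vanishes for any hidden sector, even a strongly coupled one. Relaxing an $F$ term with a sliding field is an idea of refs. [2, 4], and it was used at the classical level in refs. [11, 15]. The relaxation is exact here because the sliding field has no interaction vertex.

To find $\langle N\rangle$ we use the one-particle-irreducible (1PI) potential, keeping all auxiliary fields as independent variables. No 1PI loop graph has an external $T$ leg, so

$$V=-|F_T|^2+m\left(TF_N+NF_T+{\rm h.c.}\right)+U , \tag{4}$$

where $U$ is independent of $T$ and $F_T$. Stationarity in $T$ reproduces eq. (3), and eliminating $F_T$ gives $m^2|N|^2$. At weak coupling $U$ is concave in $F_N$, because of the tree-level term $-|F_N|^2$. Eliminating $F_N$ thus means maximizing over it, and

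$$V\ \ge\ V_{\rm red}\equiv m^2|N|^2+U\big|_{F_N=0}, \tag{5}$$

with equality at $mT=-\partial U/\partial F_N$. Every local minimum of $V_{\rm red}$ is therefore a local minimum of the full potential. In eq. (5), $N$ acts as a supersymmetric coupling whose value minimizes the vacuum energy.

It remains to examine the graphs in which Higgs fields propagate, since eq. (3) does not control them. We consider renormalizable theories with three properties.

1. The new fields are gauge singlets and vector-like messengers. The messengers enter through $\bar\Phi{\cal M}\Phi$, where ${\cal M}$ is a matrix $M_{ij}+\theta^2F_{ij}$ plus terms linear in the singlets. The $F_{ij}$ are the only source of supersymmetry breaking. The only new superpotential coupling to the minimal supersymmetric standard model (MSSM) is $\lambda NH_uH_d$.
2. The terms without messengers respect an $R$-symmetry with $[N]_R=2$ and $[H_{u,d}]_R=0$. At tree level the singlet $F$ terms vanish, the $R$-charged singlets are massive and sit at the origin, and the messengers have positive squared masses.
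3. The messenger interactions respect messenger parity [2, 16]. This exchanges $\Phi$ and $\bar\Phi$ in a suitable basis, reverses the hypercharge vector superfield, and leaves the singlets fixed.

Let $\hbar$ count loops, with the couplings and the ratios $F_{ij}/M_{kl}^2$ held fixed. By property 2, the singlet auxiliary fields and the $R$-charged singlets have expectation values of $O(\hbar)$.

With the auxiliary fields retained, every messenger vertex has exactly two messenger legs and no Higgs leg. Messenger lines thus form disjoint closed loops. A 1PI graph with external Higgs legs and a messenger loop must then have at least two loops. In particular, no Higgs soft mass arises at $O(\hbar)$.

Apart from $|H|^2$ and $|F_H|^2$, the terms of $U$ quadratic in the Higgs multiplets are

$$(\Pi-\lambda F_N)H_uH_d-\mu_uH_uF_{H_d}-\mu_dF_{H_u}H_d+\sum_{i=u,d}a_iH_iF_{H_i}^\dagger+c\,F_{H_u}F_{H_d}+{\rm h.c.} \tag{6}$$

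All but the first violate the $R$-symmetry. A loop correction to them needs either a messenger loop or an $R$-charged background, so it is $O(\hbar^2)$. Hence $\mu_{u,d}=\lambda N+O(\hbar^2)$ and $a_i,c=O(\hbar^2)$. Eliminating $F_{H_{u,d}}$ adds to the coefficient of $H_uH_d$ terms of order $\mu a_i$ or smaller. Using eq. (3),

$$B\mu=\Pi+O(\hbar^3).$$

Only $\lambda$ breaks the Peccei–Quinn symmetry that acts on the MSSM fields alone. A graph for $\Pi$ therefore has one more $\lambda$ vertex than $\lambda^\dagger$ vertices, so their total number is odd. Through $O(\hbar^2)$ there are four cases.

- *A background $N$ or $F_N$ is attached to one of these vertices.* The $F_N$ insertion vanishes by eq. (3). The $N$ insertion costs one power of $\hbar$, so the graph must have one loop and no other $R$-charged background. Such a graph has no messengers, and the $R$-symmetry forbids it.
- *There is no such insertion, and the graph has one loop.* Each $\lambda$ or $\lambda^\dagger$ vertex then turns a singlet line into an MSSM line or vice versa. No other vertex does so. A closed loop has an even number of these changes, so the graph does not exist.
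- *There is no such insertion, and the graph has two loops and no messengers.* It can be evaluated in the tree-level background, which is supersymmetric. With unbroken supersymmetry there is no holomorphic scalar mass $H_uH_d$, so these graphs sum to zero.
- *There is no such insertion, and the graph has two loops and contains messengers.* There is only one messenger loop, since a 1PI graph containing two disjoint loops has at least three loops. Shrinking it to a point leaves a one-loop graph with a self-energy insertion. The number of $\lambda,\lambda^\dagger$ vertices can be odd only if this insertion turns a singlet line into a line of a gauge multiplet. Gauge invariance forbids this for $SU(3)$ and $SU(2)$, and messenger parity forbids it for hypercharge.

We conclude that, at the scale where the heavy fields are integrated out,

$$\boxed{\ \mu=\lambda\langle N\rangle+O(\hbar^2),\qquad B\mu=O(\hbar^3).\ } \tag{7}$$

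No expansion in $F_{ij}$ was made, and the messengers may have several unrelated thresholds.

This order cannot be improved in a theory with one-loop gaugino masses and no one-loop $A$ terms. The MSSM evolution [17]

$$16\pi^2\frac{dB}{d\ln Q}=6g^2M_2+2g'^2M_1+(A\text{ terms}) \tag{8}$$

changes $B\mu$ by a three-loop amount when the scale $Q$ changes by a factor of order one.

There is also a statement valid to all orders. Multiply $\lambda$, ${\cal O}$ and $m$ by a common factor $\eta$. After the rescaling $N\to N/\eta$, the only effect is a factor $1/\eta^2$ in the kinetic term of $N$. This term does not contribute to eq. (5) directly, and graphs with internal $N$ lines vanish as $\eta\to0$ at fixed renormalization scale. In this limit $\mu$ stays finite, and the theory reduces to gauge mediation with a supersymmetric $\mu$ put in by hand, to all orders in the other couplings.

The simplest example is ${\cal O}=\xi\bar\Phi\Phi$, with one ${\bf 5}+\bar{\bf 5}$ messenger pair of mass $X=M+\theta^2F$. For $F\ll M^2$,

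$$V_{\rm red}=m^2|N|^2+\frac{5|F|^2}{16\pi^2}\ln|M+\xi N|^2,\qquad \mu=-\frac{5\lambda\xi}{16\pi^2}\frac{|F|^2}{m^2M^\dagger}. \tag{9}$$

Both $N$ and $T$ are heavy, so eq. (7) is realized with only the MSSM at low energy. This example shares two drawbacks with ref. [2], whose tadpole it uses. It needs $m^2\sim F$, and no symmetry excludes the coupling $XH_uH_d$. The model of the next section avoids both.

## 3 The model

We add a third singlet $S$ and take two messenger pairs in the ${\bf 5}+\bar{\bf 5}$:

$$W=N\left(\lambda H_uH_d+\frac{\lambda_1}2S^2-mT\right)+\xi S\bar\Phi_1\Phi_2+X\left(\bar\Phi_1\Phi_1+\bar\Phi_2\Phi_2\right). \tag{10}$$

This is the model of ref. [6] with its parameter $M_S^2$ replaced by the field $mT$. As in that paper, $X=M+\theta^2F$ is a background, and we quote formulae for equal doublet and triplet couplings. The charges are:

| | $N$ | $S$ | $T$ | $H_uH_d$ | $X$ | $\Phi_1,\bar\Phi_2$ | $\Phi_2,\bar\Phi_1$ |
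|---|---|---|---|---|---|---|---|
| $U(1)_R$ | 2 | 0 | 0 | 0 | 0 | 1 | 1 |
| $U(1)_{PQ}$ | $-2$ | 1 | 2 | 2 | 0 | $1/2$ | $-1/2$ |
| $U(1)_X$ | 0 | 0 | 0 | 0 | 1 | $-1$ | 0 |

We also impose messenger number and the messenger parity $\Phi_1\leftrightarrow\bar\Phi_2$, $\Phi_2\leftrightarrow\bar\Phi_1$.

A superpotential term made of these fields must contain either one $N$ or one messenger bilinear. At the renormalizable level, $N$ can multiply only $H_uH_d$, $S^2$ or $T$. The bilinears $\bar\Phi_i\Phi_i$ can multiply only $X$, and $\bar\Phi_1\Phi_2$ only $S$, while $\bar\Phi_2\Phi_1$ has no allowed coupling. So eq. (10) is generic. No other field has the charges of $T$, which also excludes kinetic mixing. The conditions for eq. (3) are thus consequences of symmetry and renormalizability.

At tree level there is a flat direction, $mT=\lambda_1S^2/2$ with $N=0$. Along it, $N$ pairs with a combination of $S$ and $T$ and has squared mass

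$$M_N^2=m^2+\lambda_1^2|S|^2 .$$

Since $N$ and $F_S$ are $O(\hbar)$, the reduced potential through $O(\hbar^2)$ is

$$V_{\rm red}=m^2|N|^2-|F_S|^2-\left[(\lambda_1NS+J)F_S+{\rm h.c.}\right]+U_0(S). \tag{11}$$

Here $U_0$ is the potential at $N=F_S=0$, and $J(S)$ is the one-loop messenger tadpole for $F_S$. There is no one-loop term linear in $N$, because $N$ has no messenger vertex and the other graphs preserve the $R$-symmetry. Eliminating $F_S$ and minimizing over $N$, we obtain

$$\mu=-\frac{\lambda}{\lambda_1}\left(1-\frac{m^2}{M_N^2}\right)\frac JS,\qquad V_{\rm eff}(S)=U_0+\frac{m^2}{M_N^2}|J|^2 . \tag{12}$$

For any $m\ll\lambda_1|S|$, the parameter $m$ drops out of $\mu$. We work in this regime and now show that $S$ acquires an expectation value.

Take $M$, $F$ and $\xi S$ real, and define $x=F/M^2$ and $\epsilon=\xi S/M$. In units of $M^2$, the messenger squared masses are the eigenvalues of

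$$\begin{pmatrix}1&\epsilon+\sigma x\\ \epsilon+\sigma x&1+\epsilon^2\end{pmatrix}, \tag{13}$$

with $\sigma=\pm1$ for the scalars and $\sigma=0$ for the fermions. They equal $a\pm r_\sigma$, where $a=1+\epsilon^2/2$ and $r_\sigma^2=(\epsilon+\sigma x)^2+\epsilon^4/4$. Let $\Delta$ denote the sum over $\sigma=\pm1$ minus twice the value at $\sigma=0$. Up to a constant, the one-loop potential is

$$\begin{aligned}U_0^{(1)}&=\frac{5M^4}{32\pi^2}\,\Delta\sum_\pm(a\pm r)^2\ln(a\pm r)\\ &=\frac{5M^4}{32\pi^2}\,\Delta\left[2r^2\ln a+3r^2-\frac{r^4}{6a^2}-\frac{r^6}{30a^4}+\dots\right].\end{aligned} \tag{14}$$

Through sixth order in $\epsilon$ and $x$,

$$\Delta r^2=2x^2,\qquad \Delta r^4=2x^4+12\epsilon^2x^2+\epsilon^4x^2,\qquad \Delta r^6=2x^6+30\epsilon^2x^4+30\epsilon^4x^2 .$$

The $\epsilon^2x^2$ terms cancel, and the $S$-dependent part is

$$U_0^{(1)}=\frac{5F^2}{96\pi^2}\left(\epsilon^4-2x^2\epsilon^2\right). \tag{15}$$

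Because of this cancellation we also need the two-loop term of order $\epsilon^2x^2$. We extract it from the wave function $Z_S$ by the method of ref. [18]. Let $t=\ln(\Lambda^2/Q^2)/16\pi^2$, with $\Lambda$ the cutoff, and let $t_X$ be its value at $Q=|X|$. For $Q>M_N$,

$$\frac{dZ_S}{dt}=\theta(t_X-t)\sum\frac{\xi^2}{Z_{\bar\Phi_1}Z_{\Phi_2}}+\frac{\lambda_1^2}{Z_NZ_S}, \tag{16}$$

where the sum runs over the five messenger components. To first order,

$$\sum\frac1{Z_{\bar\Phi_1}Z_{\Phi_2}}=5+\left(16g_s^2+6g^2+\tfrac{10}3g'^2-10\xi^2\right)t .$$

At the same order, $Z_N$ is independent of $t_X$, and $Z_S$ depends on it through the term $5\xi^2\min(t,t_X)$. Integrating eq. (16) to $t>t_X$ gives, at leading order,

$$\frac{\partial Z_S}{\partial t_X}=5\xi^2,\qquad \frac{\partial^2Z_S}{\partial t_X^2}=5\xi^2b,\qquad b\equiv\tfrac{16}5g_s^2+\tfrac65g^2+\tfrac23g'^2+\lambda_1^2-2\xi^2 . \tag{17}$$

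Expanding $\int d^4\theta\,Z_SS^\dagger S$ in components, we find

$$J=-5\xi^2S^\dagger\left(\frac{F}{16\pi^2M}\right)^\dagger,\qquad U_0^{(2)}=-5\xi^2b\left|\frac F{16\pi^2M}\right|^2|S|^2 . \tag{18}$$

For $m\ll\lambda_1|S|$ the last term of $V_{\rm eff}$ in eq. (12) is constant. What remains is

$$V_{\rm eff}=\frac{5F^2}{96\pi^2}\left(\epsilon^4-2\delta\,\epsilon^2\right),\qquad \delta\equiv x^2+\frac{3b}{16\pi^2}. \tag{19}$$

We have $\delta>0$ whenever, for example, $\xi^2<8g_s^2/5$. There is then a minimum at $\epsilon^2=\delta$. For $\delta\ll1$ and $\lambda_1\sim\xi$ it lies within the range of our expansions, with $M_N\ll M$. The determinant of eq. (13) is $1-\sigma^2x^2-2\sigma\epsilon x>0$, so no messenger is tachyonic. By eq. (5), this is a local minimum of the full singlet and messenger potential. All three properties of sect. 2 hold, and

$$\boxed{\ |\langle S\rangle|=\frac{\sqrt\delta}{\xi}M,\qquad \mu=\frac{5\lambda\xi^2}{\lambda_1}\left(\frac F{16\pi^2M}\right)^\dagger,\qquad B\mu=0\ \text{ through two loops.}\ } \tag{20}$$

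The first two expressions have relative corrections of order $\delta$, $m^2/M_N^2$ and a loop factor. The last is exact in $\epsilon$, $x$ and $m$. The gaugino and sfermion masses are those of ordinary gauge mediation, up to relative corrections of order $\delta$.

As a check, freeze $mT$ to a constant $M_S^2$, as in ref. [6]. The potential (19) then depends on the Higgs fields through $\lambda_1S^2/2=M_S^2-\lambda H_uH_d$. The term linear in $H_uH_d$ gives

$$B\big|_{T\ \rm frozen}=\left(\frac b{16\pi^2}+\frac{x^2}3-\frac{\epsilon^2}3\right)\frac FM . \tag{21}$$

The first term is the two-loop result of ref. [6], apart from the $\lambda_1^2$ in $b$, which is not displayed there. The third is the power correction found in that paper. With $T$ frozen, an untuned $B\sim\tilde m$ requires both $x^2$ and $\epsilon^2$ to be as small as a loop factor. With $T$ dynamical, the three terms cancel at $\epsilon^2=\delta$, as eq. (3) requires.

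The mechanism also works when $Z_S$ is far from a logarithm. Replace the messenger terms in eq. (10) by

$$X_1(\bar\Phi_1\Phi_3+\bar\Phi_3\Phi_1)+X_2\bar\Phi_2\Phi_2+\xi S(\bar\Phi_1\Phi_2+\bar\Phi_2\Phi_1), \tag{22}$$

where $X_1$ and $X_2$ are unrelated backgrounds. Their phase symmetries and $U(1)_{PQ}$ again keep $T$ from coupling to the messengers. The loop with masses $|X_1|$ and $|X_2|$ gives

$$Z_S=1-\frac{10\xi^2}{16\pi^2}\left[\ln\frac{|X_1X_2|}{\Lambda^2}+u\coth u\right],\qquad u=\ln\left|\frac{X_1}{X_2}\right| .$$

So $S$ has a one-loop term $A_S=\ln Z_S|_{\theta^2}$ and a positive one-loop soft mass, of the form familiar from refs. [2, 14]:

$$\tilde m_S^2=\frac{5\xi^2}{16\pi^2}\,\frac{u\coth u-1}{\sinh^2u}\left|\frac{F_{X_1}}{X_1}-\frac{F_{X_2}}{X_2}\right|^2 . \tag{23}$$

With $T$ frozen, this gives $B\simeq\tilde m_S^2/A_S^\dagger\sim F/M$, which is eq. (1) again.

With $T$ dynamical, we only need to keep $S$ away from the origin. Add $Y(S\bar S-v^2)$ to $W$, with $[Y]_R=2$ and $m,\tilde m_S\ll v\ll|X_i|$. Couple $\bar S$ to a second sector of the form (22), with its own backgrounds. On $S\bar S=v^2$, the potential has a minimum at $\tilde m_S^2|S|^2=\tilde m_{\bar S}^2|\bar S|^2$. For real $S$ and $\bar S$, the fields $N$ and $Y$ minimize

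$$|\lambda_1NS+Y\bar S+A_S^\dagger S|^2+|YS+A_{\bar S}^\dagger\bar S|^2 .$$

Setting both terms to zero gives

$$\mu=-\frac\lambda{\lambda_1}\left(A_S-\frac{\tilde m_S^2}{\tilde m_{\bar S}^2}A_{\bar S}\right)^\dagger . \tag{24}$$

This is of one-loop size and generically nonzero. The properties of sect. 2 still hold, so $B\mu$ starts at three loops. The same construction works for any messenger sector with those properties in which both one-loop singlet masses are positive.

We return to eq. (10) and consider CP. The phases of $\lambda_1$, $m$ and $\lambda$ can be absorbed in $N$, $T$ and $H_u$. The messenger couplings can be made real by messenger rotations, separately for doublets and triplets. The three $U(1)$ symmetries then make $M$, $F$ and $\langle S\rangle$ real. The other expectation values are uniquely determined by equations with real coefficients, so they are real too. Hence $\mu$ and the soft terms are real to all orders, apart from effects of the Kobayashi–Maskawa phase.

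These rotations shift the QCD vacuum angle, but that angle is dynamical. The spontaneously broken $U(1)_{PQ}$ has color anomaly 6 from the quarks and none from the messengers. Its Goldstone boson is a DFSZ axion [19], with

$$f_a=\frac16\sqrt{2|S|^2+8|T|^2},\qquad T=\frac{\lambda_1S^2}{2m}. \tag{25}$$

Along the flat direction, the kinetic term of $S$ is multiplied by $M_N^2/m^2$. Equation (19) then gives the saxion squared mass

$$m_{\rm sax}^2=\frac{5\xi^2\delta}{24\pi^2}\,\frac{F^2}{M^2}\,\frac{m^2}{M_N^2}. \tag{26}$$

Planck-suppressed interactions of $T$ violate eq. (3), and we can estimate their effect. A soft mass of order $m_{3/2}$ for $T$ gives $m|F_N|\sim m_{3/2}^2|T|$. This shifts $B\mu$ by about $(\lambda/\lambda_1)(m_{3/2}M_N/m)^2$. A gravitational soft term for $mNT$ shifts $B$ by $O(m_{3/2})$. For $\lambda\sim\lambda_1$ and $m_{3/2}\ll\tilde m/16\pi^2$, both effects are below the three-loop terms throughout the range

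$$\frac{4\pi m_{3/2}}{\tilde m}\ll\frac m{M_N}\ll1 . \tag{27}$$

For example, take $M=10^9$ GeV, $F/M=m=10^6$ GeV, $\lambda=\lambda_1=\xi=1/2$ and $b\simeq3$. Then $\mu\simeq8$ TeV, $M_N\simeq2\times10^8$ GeV and $f_a\simeq3\times10^{10}$ GeV. If $F$ dominates supersymmetry breaking, $m_{3/2}M_N/m$ is about $0.06$ GeV and is negligible.

Several ingredients of the model have earlier sources. The messenger couplings and the value of $\mu$ in eq. (20) are those of ref. [6]. The shift of a heavy $R$-charged singlet by an $A$ term was used in ref. [5], and messenger mixing stabilizes a saxion in ref. [9]. All three works have $B\sim\tilde m$.

In refs. [2, 4] the sliding field enters the superpotential quadratically, and its interactions regenerate $B\mu$ at two loops. In refs. [11, 15] a sliding field sets $B=0$ classically, but $\mu$ is a tree-level effect. In the low-scale model of ref. [11], $\mu$ is the geometric mean of $m_{3/2}$ and an input mass. In ref. [15], which concerns mixed gauge and anomaly mediation, its size requires a small parameter. What is new here is the three-loop result (7), and its realization in a generic model where $\mu$ is a loop factor times $F/M$.

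## 4 Conclusions

A singlet that enters the superpotential only through the mass term $mNT$ forces $\langle F_N\rangle$ to vanish exactly, while $\langle N\rangle$ can still be generated at one loop. For general weakly coupled messenger sectors with messenger parity, we have shown that $B\mu$ then starts at three loops. This is one order beyond ref. [6], and it is the order at which MSSM running produces $B\mu$ in any case. The result also covers messenger sectors for which the mechanism of ref. [6] gives $B\sim F/M$. The model of eq. (10) has a generic superpotential and no new CP phases, and it derives the boundary condition $B=0$ assumed in ref. [3].

The model contains a light axion multiplet, whose cosmology we have not studied. We have not computed the finite three-loop threshold, which a precise prediction of $\tan\beta$ would need. As in other calculable mechanisms [20], $\mu/\tilde m$ still depends on dimensionless couplings, here through $\lambda\xi^2/(\lambda_1g^2)$. The hierarchy between $m_Z$ and $\tilde m$ is not addressed.
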